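# Concentration for characters of symmetric groups by counting cuts and joins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Biane's concentration theorem for approximately factorizing characters of symmetric groups, with its original hypotheses and rates. The statements for moments and for character values follow from one variance bound, obtained by summing over products of transpositions one factor at a time. The same count gives the limiting free cumulants for the tensor representations.

## Introduction

In [B2] Biane studied the random Young diagram attached to a normalized central positive definite function $\psi$ on the symmetric group $S_q$. He proved that if $\psi(\rho)=O(q^{-|\rho|/2})$, and if
$$\psi(\rho\sigma)-\psi(\rho)\psi(\sigma)=o(q^{-|\rho\sigma|/2})\tag{0.1}$$
whenever $\rho$ and $\sigma$ have disjoint supports, then the moments, free cumulants and character values of the diagram are concentrated. Here $|\rho|$ is the length of $\rho$ as a product of transpositions. His proof expands the variance of a moment as a sum over set partitions, and bounds the terms by combinatorial lemmas from Sections 4 and 5 of [B1]. Character values are then reached through the asymptotic character formula of [B1].

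This combinatorics was later developed into a genus expansion by Śniady [S1], [S2], and other approaches to the law of large numbers appear in [CDM] and [R]. The shortest earlier route known to us goes through the algebra of polynomial functions on Young diagrams [IK], [IO], as in [H2]. There one shows that suitably normalized characters span a filtered algebra, finds the top degree term of a product in this algebra, and proves that the $l$-th moment is an element of degree $l$.

The proof given here needs no set partitions, genus inequality, filtration or character asymptotics. We read a product $(0\,i_1)\cdots(0\,i_k)$ from left to right, giving weight $1/q$ to a factor which joins two cycles and weight $1$ to a factor which cuts one. The choices for the $t$-th factor then have total weight at most $t$, and those which join by means of an index already used have total weight at most $t/q$. A join of this last kind occurs whenever two products fixing $0$ and sharing an index are multiplied. These observations bound the variances of moments and of character values at the same time.

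We keep from Biane the plan of estimating a variance by separating disjoint from overlapping terms. We also keep his exact formula for the moments, which we rederive from classical facts. Cuts and joins are a standard tool, applied to these same products by Goulden and Jackson [GJ]. The closest earlier idea is that of Hora [H1], who obtains the asymptotics of moments of the Jucys–Murphy element from walks on a graph of conjugacy classes. Our contribution is the weighted count of Lemma 2.1 and the observation that it suffices for the whole theorem.

Section 1 contains the definitions and statements, and Section 2 the proof. Section 3, which the proof does not use, identifies the free cumulants of the typical diagram and treats the tensor representation.

## 1. Notations and statement of the results

### 1.1 Symmetric groups and Young diagrams

We let $S_{q+1}$ act on $\{0,1,\dots,q\}$, and identify $S_q$ with the stabilizer of $0$. Permutations are composed from right to left. The length $|\rho|$ equals the number of points minus the number of cycles of $\rho$. We write $(q)_s=q(q-1)\cdots(q-s+1)$.

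Let $W_k$ be the set of words $w=i_1\dots i_k$ with letters in $\{1,\dots,q\}$, and put
$$\pi(w)=(0\,i_1)(0\,i_2)\cdots(0\,i_k).$$
The word $w$ is *closed* if $\pi(w)$ fixes $0$. The group $S_q$ acts on words by renaming letters, and this action conjugates $\pi(w)$.

For $\lambda$ in the set $\mathcal Y_q$ of Young diagrams with $q$ boxes, let $[\lambda]$ be the irreducible representation of $S_q$, $d_\lambda$ its dimension, and $\chi_\lambda$ its character divided by $d_\lambda$. These characters are real. The content of a box is its column index minus its row index. If $x_i$ and $y_i$ are the contents of the boxes which can be respectively added to and removed from $\lambda$, the transition measure $\mathfrak m_\lambda$ is defined by
$$\int\frac{\mathfrak m_\lambda(dx)}{z-x}=\frac{\prod_i(z-y_i)}{\prod_i(z-x_i)}.$$
Its moments are denoted by $m_l(\lambda)$ and its free cumulants by $R_l(\lambda)$. The free cumulants of a sequence of moments are defined by the identity
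$$z=\frac1G+\sum_{l\ge1}R_l\,G^{l-1},\qquad\text{where } G=\sum_{l\ge0}m_l\,z^{-l-1}.\tag{1.1}$$
Thus $R_l$ is a universal polynomial in $m_1,\dots,m_l$, homogeneous of degree $l$ when $m_i$ has degree $i$.

Besides the character theory of finite groups, we use two classical facts. Write $\lambda\nearrow\Lambda$ when $\Lambda$ is obtained from $\lambda$ by adding a box, and let $x(\Lambda/\lambda)$ be the content of that box.

(a) The measure $\mathfrak m_\lambda$ consists of an atom of mass $d_\Lambda/((q+1)d_\lambda)$ at $x(\Lambda/\lambda)$ for each $\Lambda$ with $\lambda\nearrow\Lambda$ (Kerov [K]).

(b) The restriction of $[\Lambda]$ to $S_q$ is $\bigoplus_{\lambda\nearrow\Lambda}[\lambda]$, and the Jucys–Murphy element $X=\sum_{i=1}^q(0\,i)$ acts on the summand $[\lambda]$ as the scalar $x(\Lambda/\lambda)$ (see [J], [OV]).

They give the following form of Proposition 3.3 of [B1]:
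$$m_l(\lambda)=\sum_{u\in W_l\ \text{closed}}\chi_\lambda(\pi(u)).\tag{1.2}$$
Indeed, let $P=\frac{d_\lambda^2}{q!}\sum_{\rho\in S_q}\chi_\lambda(\rho)\rho^{-1}$ be the isotypic projection for $[\lambda]$. The coefficient of the identity in $PX^l$ is $d_\lambda^2/q!$ times the right side of (1.2). It is also the normalized trace of $PX^l$ in the regular representation of $S_{q+1}$, which by (b) and (a) equals
$$\frac1{(q+1)!}\sum_{\Lambda:\,\lambda\nearrow\Lambda}d_\Lambda d_\lambda\,x(\Lambda/\lambda)^l=\frac{d_\lambda^2}{q!}\,m_l(\lambda).$$

### 1.2 Positive definite functions

Throughout, $\psi$ is a central positive definite function on $S_q$ with $\psi(e)=1$, extended linearly to the group algebra. There is a unique probability measure $\Pi_\psi$ on $\mathcal Y_q$ such that
$$\psi=\sum_{\lambda\in\mathcal Y_q}\Pi_\psi(\lambda)\,\chi_\lambda .$$
Expectations and variances refer to this measure. Following [B2], $\psi$ is called *$\gamma$-supported* on $\mathcal V\subset\mathcal Y_q$ when $\Pi_\psi(\mathcal V)>1-\gamma$. The averaged measure $\mathbb E\,\mathfrak m_\lambda$ has moments $m_l(\psi)=\mathbb E\,m_l(\lambda)$, and its free cumulants are denoted by $R_l(\psi)$.

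### 1.3 Approximate factorization

**Definition 1.3** ([B2]). Given an integer $n\ge1$, a sequence $c=(c_l)_{l\ge1}$ of positive numbers and $\delta\ge0$, we write $\psi\in\mathcal F^n_{c,\delta}$ if, for $1\le l\le n$,

1. $|\psi(\rho)|\le c_l\,q^{-l/2}$ whenever $|\rho|=l$;
2. $|\psi(\rho\sigma)-\psi(\rho)\psi(\sigma)|\le\delta\,q^{-l/2}$ whenever $\rho,\sigma$ have disjoint supports and $|\rho\sigma|=l$.

We set
$$C=\max(1,c_1,\dots,c_n),\qquad \varepsilon=\delta+q^{-1}.$$
The following are the results of [B2], with the same numbering. In each of them $q\ge1$ and $\delta\ge0$ are arbitrary, and $K$ is a constant depending only on $n$ and $C$.

**Theorem 1.** *Any $\psi\in\mathcal F^n_{c,\delta}$ is $\varepsilon^{1/2}$-supported on the diagrams $\lambda$ such that*
$$|m_l(\lambda)-m_l(\psi)|\le K\varepsilon^{1/4}q^{l/2}\qquad\text{for all } l\le n/2.$$

**Corollary 1.** *Any $\psi\in\mathcal F^n_{c,\delta}$ is $\varepsilon^{1/2}$-supported on the diagrams $\lambda$ such that*
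$$|R_l(\lambda)-R_l(\psi)|\le K\varepsilon^{1/4}q^{l/2}\qquad\text{for all } l\le n/2.$$

**Theorem 2.** *Any $\psi\in\mathcal F^n_{c,\delta}$ is $\varepsilon^{1/2}$-supported on the diagrams $\lambda$ such that*
$$|\chi_\lambda(\rho)-\psi(\rho)|\le K\varepsilon^{1/4}q^{-|\rho|/2}\qquad\text{for all }\rho\in S_q\text{ with }|\rho|\le n/2.$$

## 2. Proof of Theorems 1 and 2

Multiplying a permutation by $(0\,i)$ cuts the cycle of $0$ in two if $i$ belongs to it, and otherwise joins it to the cycle of $i$. Accordingly, the $t$-th letter of $w=i_1\dots i_k$ is called a *cut* if $i_t$ lies in the cycle of $0$ in $\pi(i_1\dots i_{t-1})$, and a *join* otherwise. If $w$ has $j(w)$ joins, then $|\pi(w)|=j(w)-(k-j(w))$, so that
$$q^{-|\pi(w)|/2}=q^{k/2}\,q^{-j(w)}.\tag{2.1}$$
A cut always repeats an earlier letter. We call $w$ *redundant* if some join also repeats an earlier letter.

**Lemma 2.1.** *For all $k,q\ge1$,*
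$$\sum_{w\in W_k}q^{-j(w)}\le k!\,,\qquad\sum_{w\in W_k\ \mathrm{redundant}}q^{-j(w)}\le\frac{k\cdot k!}{q}.$$

*Proof.* Give weight $1/q$ to each join and weight $1$ to each cut. Whatever the first $t-1$ letters are, at most $q$ choices of the next letter are joins and at most $t-1$ are cuts, so their total weight is at most $t$. Summing over $i_k$, then $i_{k-1}$, and so on, gives the first bound. If the $t$-th letter is required to be a join repeating an earlier letter, the factor $t$ can be replaced by $t/q$. Adding over the $k$ values of $t$ gives the second bound. ∎

**Lemma 2.2.** *Let $\psi\in\mathcal F^n_{c,\delta}$, and let $U\subset W_k$ be an $S_q$-invariant set of closed words with $|\pi(u)|\le n/2$ for all $u\in U$. Then $f_U(\lambda)=\sum_{u\in U}\chi_\lambda(\pi(u))$ satisfies*
$$\operatorname{Var}f_U\le C^2\,(2k+1)!\;\varepsilon\,q^k.$$

*Proof.* The element $Z=\sum_{u\in U}\pi(u)$ is central in $\mathbb C[S_q]$, so it acts on $[\lambda]$ as the real scalar $f_U(\lambda)$. Hence
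$$\operatorname{Var}f_U=\psi(Z^2)-\psi(Z)^2=\sum_{u,v\in U}\Big(\psi(\pi(uv))-\psi(\pi(u))\,\psi(\pi(v))\Big),$$
where $uv\in W_{2k}$ is the concatenation. All the permutations here have length at most $n$, so Definition 1.3 applies to them. We bound three parts of this sum in absolute value, each time using (2.1) and Lemma 2.1.

*Pairs with no common letter.* Here $\pi(u)$ and $\pi(v)$ have disjoint supports. By hypothesis (2), these pairs contribute at most
$$\delta\,q^k\sum_{u,v\in W_k}q^{-j(u)}q^{-j(v)}\le\delta\,(k!)^2q^k.$$

*Pairs with a common letter, first term.* Write $v=v'iv''$, where $i$ is the first letter of $v$ which occurs in $u$. Let $A$ consist of $0$ and the letters of $v'$. Since $u$ is closed, $\pi(u)$ fixes $A$ pointwise, while $\pi(v')$ preserves $A$. The cycle of $0$ in $\pi(uv')$ is therefore contained in $A$, and $i\notin A$. So this occurrence of $i$ is a join, and $uv$ is redundant. By hypothesis (1), the terms $\psi(\pi(uv))$ contribute at most
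$$C\,q^k\sum_{w\in W_{2k}\ \mathrm{redundant}}q^{-j(w)}\le C\cdot2k\cdot(2k)!\;q^{k-1}.$$

*Pairs with a common letter, second term.* Let $a$ be the sum of $q^{-j(w)}$ over the words $w\in W_k$ containing a given letter. By symmetry $a$ does not depend on that letter, and summing over the $q$ letters gives $qa\le k\cdot k!$. By hypothesis (1), the terms $\psi(\pi(u))\psi(\pi(v))$ contribute at most
$$C^2q^k\cdot qa^2\le C^2k^2(k!)^2q^{k-1}.$$

Since $k^2\le\binom{2k}{k}$, the three bounds add up to at most $C^2(2k+1)!\,\varepsilon q^k$. ∎

*Proof of Theorems 1 and 2.* For $1\le l\le n/2$, take for $U$ the set of all closed words in $W_l$. By (1.2) we have $f_U=m_l$, so
$$\operatorname{Var}\big(q^{-l/2}m_l(\lambda)\big)\le C^2(2l+1)!\;\varepsilon.\tag{2.2}$$

Now let $\rho\in S_q$ have length $l$, with $1\le l\le n/2$. It moves $s\le2l$ points and has $s-l$ nontrivial cycles. For distinct letters $i_1,\dots,i_r$ one has
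$$\pi(i_1i_2\dots i_r\,i_1)=(i_r\,\dots\,i_2\,i_1).$$
Concatenating one such word for each nontrivial cycle gives a closed word $u\in W_k$ with $\pi(u)=\rho$ and $k=2s-l$. Take for $U$ the orbit of $u$. It has $(q)_s\ge(q/s)^s$ elements, and $f_U(\lambda)=(q)_s\,\chi_\lambda(\rho)$. Therefore
$$\operatorname{Var}\big(q^{l/2}\chi_\lambda(\rho)\big)\le C^2(2k+1)!\;s^{2s}\,\varepsilon.\tag{2.3}$$

The variables in (2.2) and (2.3) have means $q^{-l/2}m_l(\psi)$ and $q^{l/2}\psi(\rho)$. Their variances are at most $B\varepsilon$, with $B$ depending only on $n$ and $C$. Since $\chi_\lambda(\rho)$ depends only on the cycle type of $\rho$, there are at most $D$ distinct variables, with $D$ depending only on $n$. By Chebyshev's inequality, the probability that at least one of them differs from its mean by more than $K\varepsilon^{1/4}$ is at most $DBK^{-2}\varepsilon^{1/2}$. Any $K>\sqrt{DB}$ gives both theorems. ∎

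*Proof of Corollary 1.* There is nothing to prove if $\varepsilon>1$, so let $\varepsilon\le1$. By (1.2), hypothesis (1), (2.1) and Lemma 2.1,
$$|q^{-l/2}m_l(\psi)|\le C\,l!\qquad(l\le n).\tag{2.4}$$
For the diagrams of Theorem 1, the vectors $(q^{-l/2}m_l(\lambda))_{l\le n/2}$ and $(q^{-l/2}m_l(\psi))_{l\le n/2}$ thus lie in a cube depending only on $n$ and $C$, and their coordinates differ by at most $K\varepsilon^{1/4}$. By homogeneity, $q^{-l/2}R_l$ is a fixed polynomial in these coordinates, hence is Lipschitz on the cube. ∎

**Remark.** The last letter of a closed word $u\in W_l$ is a cut, so $|\pi(u)|\le l-2$. The same proof therefore gives Theorem 1 and Corollary 1 in the slightly larger range $l\le n/2+2$.

## 3. Free cumulants and the tensor representation

### 3.1 The free cumulants of $\psi$

To apply Corollary 1 one needs the values $R_l(\psi)$. Their relation to the values of $\psi$ on cycles is due to Biane [B1], [B2], and it too follows from Lemma 2.1. The paths in the proof are the Łukasiewicz paths familiar in free probability; see [CDM] for their use in this setting.

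**Proposition 3.1.** *Let $\psi\in\mathcal F^n_{c,\delta}$ with $q\ge n$. For $1\le r\le n$ put $b_r=q^{(r-1)/2}\,\psi((1\,2\dots r))$. Then*
$$q^{-l/2}R_l(\psi)=b_{l-1}+O(\varepsilon)\qquad(2\le l\le n),$$
*with an implied constant depending only on $n$ and $C$.*

*Proof.* Let $l\le n$ and average (1.2) over $\lambda$. By hypothesis (1), (2.1) and Lemma 2.1, redundant words contribute $O(q^{-1})$ to $q^{-l/2}m_l(\psi)$.

In any other word, each letter is either new or a cut. Suppose that at some stage the cycle of $0$ is $(0\,a_h\dots a_1)$, and call $h$ the height. A new letter $i$ turns this cycle into $(0\,i\,a_h\dots a_1)$, raising the height by $1$. For $1\le r\le h$, the cut $a_{h-r+1}$ lowers the height by $r$ and detaches the cycle $(a_h\dots a_{h-r+1})$, whose letters cannot be used again.

A closed word which is not redundant thus defines a path of $l$ steps in the nonnegative integers, from $0$ to $0$, with steps $+1$ or $-r$, $r\ge1$. A path with $j$ upward steps and with downward steps $-r_1,\dots,-r_p$ comes from exactly $(q)_j$ words, since only the new letters remain to be chosen. For each such word $u$, the permutation $\pi(u)$ is a product of disjoint cycles of sizes $r_1,\dots,r_p$, whose sum is $j$. Repeated use of hypotheses (1) and (2) gives
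$$\psi(\pi(u))=q^{-(j-p)/2}\big(b_{r_1}\cdots b_{r_p}+O(\delta)\big).$$
As $l=j+p$ and $q^{-j}(q)_j=1+O(q^{-1})$, we obtain
$$q^{-l/2}m_l(\psi)=M_l+O(\varepsilon),\qquad M_l=\sum_{\text{paths of }l\text{ steps}}b_{r_1}\cdots b_{r_p}.\tag{3.1}$$

Set $b_r=0$ for $r>n$ and $M(x)=\sum_{l\ge0}M_lx^l$. Take a path ending with a step $-r$, delete that step, and split what remains at its last visits to the heights $0,\dots,r-1$. This yields $r+1$ translated paths of the same kind, separated by $r$ upward steps, and the construction is bijective. Hence
$$M(x)=1+\sum_{r\ge1}b_r\,\big(xM(x)\big)^{r+1}.$$
With $G=z^{-1}M(z^{-1})$, this reads $z=1/G+\sum_{r\ge1}b_rG^r$. By (1.1), the free cumulants of the sequence $(M_l)$ are $0,b_1,b_2,\dots$.

Finally, for $l\le n$ both $M_l$ and $q^{-l/2}m_l(\psi)$ are $O(1)$, by hypothesis (1) and (2.4). The estimate (3.1) therefore passes from moments to free cumulants, as in the proof of Corollary 1. ∎

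### 3.2 The tensor representation

The normalized character of $S_q$ acting on $(\mathbb C^N)^{\otimes q}$ is $\psi(\rho)=N^{-|\rho|}$. Let $q\to\infty$ with $\sqrt q/N\to\theta\in[0,\infty)$. These functions belong to $\mathcal F^n_{c,0}$ for every $n$, with $c_l=\sup_q(\sqrt q/N)^l$, and $b_r\to\theta^{r-1}$. By Corollary 1 and Proposition 3.1,
$$q^{-l/2}R_l(\lambda)\longrightarrow\theta^{\,l-2}\qquad\text{in probability, for each } l\ge2,$$
while $R_1(\lambda)=0$. This is the probabilistic step in Theorem 3 of [B2]. We refer to that paper for the passage from free cumulants to uniform convergence of the rescaled diagrams, and for the equation of the limit curve.
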